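\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{k}}
\newcommand{\Ks}{\mathbf{k}^{\times}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\vgw}{\operatorname{2Vec}_G^{\omega}}
\newcommand{\zv}{\mathcal{Z}(\operatorname{2Vec}_G^{\omega})}
\newcommand{\rh}{\operatorname{2Rep}(C_G(h),\tau_h(\omega))}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
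\newcommand{\de}{\delta}
\newcommand{\bo}{\boxplus}
\newcommand{\bt}{\boxtimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\n}{\noindent}

\begin{document}

\title{The center of $\vgw$ by coinduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $\om \in Z^4(G,\Ks)$. Kong, Tian and Zhou decomposed the center of the monoidal 2-category $\vgw$ into 2-categories of twisted 2-representations of the centralizers in $G$. We give a short, self-contained proof of their theorem. The inverse of the restriction to one grading is given by a single formula, and the Yoneda lemma shows that it is an inverse.
\end{abstract}

\maketitle

\section{Introduction}

Centers of monoidal 2-categories go back to Baez and Neuchl \cite{BN} and to Crans \cite{Cr}. A basic example, which describes the defects of 3+1D Dijkgraaf-Witten theory, was computed by Kong, Tian and Zhou \cite{KTZ}. The purpose of this note is to simplify that computation.

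We work over $\K=\mathbb{C}$. Fix a finite group $G$ and a cocycle $\om \in Z^4(G,\Ks)$. Write $\cl$ for the set of conjugacy classes of $G$ and $C_G(h)$ for the centralizer of $h$. The transgression of $\om$ at $h$ is the 3-cocycle
$$\tau_h(\om)(x,y,z)=\frac{\om(h,x,y,z)\,\om(x,y,h,z)}{\om(x,h,y,z)\,\om(x,y,z,h)}, \qquad x,y,z \in C_G(h).$$
Let $\rh$ be the 2-category of finite semisimple right module categories over $\operatorname{1Vec}_{C_G(h)}^{\tau_h(\om)}$. One categorical level down, representations of the twisted Drinfeld double decompose over $\cl$ \cite{DPR,Wi}. The main theorem of \cite{KTZ} is the analogous statement for 2-categories.

\begin{thm}[{\cite[Theorem 1.1]{KTZ}}] \label{thm main}
The 2-categories $\zv$ and $\bo_{[h] \in \cl}\, \rh$ are equivalent.
\end{thm}

An object $A=\bo_k A_k$ of the center restricts to a twisted action of $C_G(h)$ on $A_h$. The difficulty is to go back. In \cite[Section 3.1.3]{KTZ} one chooses coset representatives, extends the structure isomorphisms in six stages, and verifies the axiom in eight cases by means of a higher compatibility condition. Further extension arguments treat 1-morphisms and 2-morphisms. The proof that the resulting 2-functor is essentially surjective and fully faithful is left to the reader.

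We replace all of this by one formula. The axioms of the center are those of a right module over a monoidal 1-category $\T$, which contains $\C=\operatorname{1Vec}_{C_G(h)}^{\tau_h(\om)}$ as a diagonal block. If $\cp$ is the column of $\T$ through that block, the inverse of restriction is
$$N \longmapsto \Fun_{\C}(\cp,N).$$
On 1-morphisms and 2-morphisms it is postcomposition. Each block of $\cp$ is a free $\C$-module of rank one, so the Yoneda lemma shows that the unit and the counit are equivalences. The only calculation with $\om$ is the usual one showing that its transgression is a cocycle.

The argument draws on earlier work in three ways.

(1) The loop groupoid and its transgressed cocycle come from Willerton \cite{Wi}. The axioms of the center are evaluated on simple objects in \cite[Section 3.1.1]{KTZ}. The category $\T$ is the one used by Bullivant and Delcamp \cite{BD1,BD2}, who related its module categories to the center; see also \cite[Section 4.3]{BBG}. We prove the identification that we need in Proposition \ref{prop mod}.

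(2) The formula above categorifies the functor $\operatorname{Hom}_{eRe}(Re,-)$ of classical Morita theory. Similar induction constructions for 2-representations of groups appear in \cite[Section 7]{GK} and \cite{GU}.

(3) Given Proposition \ref{prop mod}, one could finish by quoting the Morita equivalence between an indecomposable multi-fusion category and a diagonal block \cite{KZ}, which rests on relative tensor products of module categories. One could also quote the invariance of bicategories of pseudofunctors under biequivalence. Either route moves the extension problem into a general theorem. Sections \ref{sec res} and \ref{sec equiv} solve it directly from the definition of a module category.

No result of the papers above is assumed. The braided monoidal structure and the sylleptic center, which are the subject of separate theorems in \cite{KTZ}, are not discussed here.

\section{The center of the monoidal 2-category $\vgw$} \label{sec def}

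We recall the definitions from \cite{KTZ} and reduce them to simple objects.

\medskip
\n {\bf Convention}: Categories underlying objects and modules are finite semisimple, and functors are $\K$-linear. As in \cite{KTZ}, the cocycle $\om$ is normalized (see Remark \ref{rmk norm}) and the constraints of the Deligne product $\bt$ are suppressed.

\medskip
The 2-category $\cb=\vgw$ consists of $G$-graded categories $A=\bo_{k \in G}A_k$, functors preserving the grading, and natural transformations. Its simple objects $\de_g$ are copies of $\cv=\operatorname{1Vec}$ placed in degree $g$. The tensor product is $(AB)_k=\bo_{gg'=k}\,A_g \bt B_{g'}$, so $A\de_g$ and $\de_gA$ are $A$ with shifted gradings. The 1-associators are identities. The pentagonator $\pi_{A,B,C,D}$ acts on $A_x \bt B_y \bt C_z \bt D_w$ by the scalar $\om(x,y,z,w)$.

Since the 1-associators are identities, the diagrams (2.1)--(2.3) of \cite{KTZ} defining $\zv$ become the following three equations, in which whiskerings are omitted.

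\medskip
{\bf Objects.} An object is an $A \in \cb$ with a pseudonatural adjoint equivalence $R_{A,X}: AX \ra XA$ and an invertible modification $R_{(A|X,Y)}: (XR_{A,Y}) \circ (R_{A,X}Y) \Ra R_{A,XY}$, subject to
\begin{equation} \label{eq Z0}
\begin{split}
&R_{(A|X,YZ)} \cdot \pi_{X,A,Y,Z} \cdot R_{(A|Y,Z)} \\
&\qquad =\pi_{A,X,Y,Z} \cdot \pi_{X,Y,Z,A}^{-1} \cdot R_{(A|XY,Z)} \cdot \pi_{X,Y,A,Z} \cdot R_{(A|X,Y)}.
\end{split}
\end{equation}

{\bf 1-morphisms.} A 1-morphism is an $f: A \ra A'$ in $\cb$ with an invertible modification $R_{f,X}: R_{A',X} \circ (fX) \Ra (Xf) \circ R_{A,X}$, subject to
\begin{equation} \label{eq Z1}
R_{f,XY} \cdot R_{(A'|X,Y)}=R_{(A|X,Y)} \cdot R_{f,Y} \cdot R_{f,X}.
\end{equation}
Composition pastes the squares $R_{f,X}$.

{\bf 2-morphisms.} A 2-morphism is an $\alpha: f \Ra f'$ in $\cb$, subject to
\begin{equation} \label{eq Z2}
\alpha \cdot R_{f,X}=R_{f',X} \cdot \alpha.
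\end{equation}

\begin{lemma} \label{lem simple}
{\rm (1)} Every family of equivalences $R_g: A\de_g \ra \de_gA$, $g \in G$, extends to a pseudonatural equivalence $AX \ra XA$.

{\rm (2)} Let $U,U': \cb^n \ra \cb$ be 2-functors, linear in each variable, and let $R,R': U \Ra U'$ be pseudonatural transformations. Every family of 2-morphisms $\theta_{\de}: R_{\de} \Ra R'_{\de}$, indexed by the tuples $\de=(\de_{g_1},\dots,\de_{g_n})$, extends uniquely to a modification.
\end{lemma}

\begin{proof}
(1) On $A \bt X_g$ take the functor $v \bt \xi \mapsto \xi \bt R_g(v)$.

(2) Let $n=1$, and write each $X$ as a direct sum of simple objects with inclusions $\iota_j$. A 2-morphism $\theta_X: R_X \Ra R'_X$ amounts to its restrictions along the $U(\iota_j)$, and the modification axiom for the $\iota_j$ prescribes these restrictions. This proves uniqueness and defines $\theta_X$. Both sides of the modification axiom for a 1-morphism $f$ are natural in $f$, so the axiom passes to direct sums. It therefore holds for every 1-morphism out of a $\de_g$, since such a 1-morphism is isomorphic to a direct sum of inclusions. For an arbitrary $f$ it holds for all $\iota_j$ and all $f\iota_j$, hence for $f$. For $n>1$, use tuples of inclusions and take direct sums in each variable.
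\end{proof}

\section{Computation of $\zv$ by coinduction}

\subsection{The center as a 2-category of modules}

Put $k^x=x^{-1}kx$. The loop groupoid $\Lambda G$ has the elements $k \in G$ as objects, and an arrow $x: k \ra k^x$ for each $k,x \in G$. We compose arrows from left to right. For composable arrows $x,y,z$ starting at $k$, set
\begin{equation} \label{eq tau}
\tau(x,y,z)=\frac{\om(k,x,y,z)\,\om(x,y,k^{xy},z)}{\om(x,k^x,y,z)\,\om(x,y,z,k^{xyz})}.
\end{equation}
This is a normalized 3-cocycle on $\Lambda G$. Indeed, for arrows $x_i: k_{i-1} \ra k_i$, $1 \le i \le 4$, expand the identity
$$\prod_{i=0}^{4} d\om(x_1,\dots,x_i,k_i,x_{i+1},\dots,x_4)^{(-1)^i}=1.$$
The eight factors in which some $k_i$ is multiplied by a neighbor cancel in pairs, because $k_{i-1}x_i=x_ik_i$. The two factors $\om(x_1,\dots,x_4)^{\pm 1}$ cancel too. The other twenty form $d\tau(x_1,\dots,x_4)^{-1}$.

Let $\T$ be the monoidal category of finite dimensional vector spaces graded by the arrows of $\Lambda G$. Its simple objects are the arrows. The product of two arrows is their composite if they are composable, and zero otherwise. The associator $\tau_{x,y,z}: (xy)z \ra x(yz)$ is given by \eqref{eq tau}, and the unit is the sum $\one=\bigoplus_k 1_k$ of the identity arrows. Let $\T_{kl}$ be the subcategory spanned by the arrows $k \ra l$. Then
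$$\T_{hh}=\operatorname{1Vec}_{C_G(h)}^{\tau_h(\om)}.$$

We recall the 2-category $\Mod(\T)$ of right modules \cite[Sections 7.1, 7.2]{EGNO}; the same definitions apply to any monoidal category. A module is a category $A$ with a bilinear action $(v,x) \mapsto vx$ and natural isomorphisms $m_{v,x,y}: (vx)y \ra v(xy)$, such that $v \mapsto v\one$ is an equivalence and \eqref{eq M0} below holds. A module functor is a functor $f$ with natural isomorphisms $s_{v,x}: f(v)x \ra f(vx)$ satisfying \eqref{eq M1}. A module transformation is a natural transformation $\alpha: f \Ra f'$ satisfying \eqref{eq M2}.
\begin{align}
m_{v,x,yz} \circ m_{vx,y,z} &= (v\,\tau_{x,y,z}) \circ m_{v,xy,z} \circ (m_{v,x,y}\,z), \label{eq M0} \\
s_{v,xy} \circ m_{f(v),x,y} &= f(m_{v,x,y}) \circ s_{vx,y} \circ (s_{v,x}\,y), \label{eq M1} \\
\alpha_{vx} \circ s_{v,x} &= s'_{v,x} \circ (\alpha_v\,x). \label{eq M2}
\end{align}
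No unit axiom is needed. The unit constraint $r_v: v\one \ra v$ is defined by $r_v\one=m_{v,\one,\one}$, and \eqref{eq M1} for $x=y=\one$, with the naturality of $s$, gives $r_{f(v)}=f(r_v) \circ s_{v,\one}$.

\begin{prop} \label{prop mod}
There is an equivalence of 2-categories $\zv \simeq \Mod(\T)$.
\end{prop}

\begin{proof}
Let $\mathcal{D}$ be the following 2-category. An object consists of categories $A_k$, an equivalence $A_k \ra A_l$, $v \mapsto vx$, for each arrow $x: k \ra l$, and natural isomorphisms $m$ satisfying \eqref{eq M0} for composable arrows. The 1-morphisms and 2-morphisms are the families $(f_k,s)$ and $(\alpha_k)$ satisfying \eqref{eq M1} and \eqref{eq M2} for such arrows. We show that both sides are equivalent to $\mathcal{D}$.

Evaluate the data of the center at $X=\de_x$, $Y=\de_y$, $Z=\de_z$. Since $kx=xk^x$, the half braiding $R_{A,\de_x}$ is a family of equivalences $A_k \ra A_{k^x}$. The modifications $R_{(A|\de_x,\de_y)}$ and $R_{f,\de_x}$ give $m$ and $s$. On $A_k$, the four pentagonators in \eqref{eq Z0} are the four factors of \eqref{eq tau}. Thus \eqref{eq Z0}--\eqref{eq Z2} become \eqref{eq M0}--\eqref{eq M2}, and we obtain a 2-functor $\zv \ra \mathcal{D}$. By Lemma \ref{lem simple}, half braidings extend from the simple objects and modifications extend uniquely. The axioms are equalities of modifications, so they can be tested on the simple objects. Hence this 2-functor is surjective on objects and an isomorphism on Hom categories.

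A $\T$-module splits as $A=\bo_k A_k$ with $A_k=A1_k$, and module functors preserve the splitting. An arrow $x: k \ra l$ kills $A_j$ for $j \ne k$, and acts as an equivalence $A_k \ra A_l$ with inverse given by $x^{-1}$. Since $\T$ is semisimple, the action and the maps $m,s$ can be prescribed, and their axioms tested, on arrows. For non-composable arrows all terms vanish. So $\Mod(\T) \ra \mathcal{D}$ is an equivalence as well.
\end{proof}

\subsection{The restriction to one grading and its inverse} \label{sec res}

We have $\T_{kl}=0$ unless $k$ and $l$ are conjugate. So $\T$ is the direct sum of the monoidal categories $\T_c=\bo_{k,l \in c}\T_{kl}$, and
\begin{equation} \label{eq classes}
\Mod(\T) \simeq \bo_{c \in \cl} \Mod(\T_c).
\end{equation}
Fix a class $c$ and an element $h \in c$, and put
$$\C=\T_{hh}, \qquad \cp=\bo_{k \in c}\T_{kh}.$$
Then $\Mod(\C)=\rh$, and $\cp$ is a right $\C$-module with $m=\tau$. From now on $t,t',t''$ are objects of $\T_c$, $p$ is an object of $\cp$, and $x,y$ are objects of $\C$. Writing $\Fun_{\C}$ for the category of $\C$-module functors, we define
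\begin{align*}
\Phi&: \Mod(\T_c) \ra \Mod(\C), & \Phi(A)&=A_h, \\
\Psi&: \Mod(\C) \ra \Mod(\T_c), & \Psi(N)&=\Fun_{\C}(\cp,N).
\end{align*}
The category $\T_c$ acts on $\Psi(N)$ by precomposition with left multiplication:
$$(Ft)(p)=F(tp), \qquad (m_{F,t,t'})_p=F(\tau_{t,t',p}^{-1}).$$
Here $p \mapsto tp$ is a $\C$-module functor with structure $\tau_{t,p,x}$, the map $\tau_{t,t',-}$ is a $\C$-module transformation, and $m$ satisfies \eqref{eq M0}. These three statements are the pentagon of $\T$ at $(t,p,x,y)$, $(t,t',p,x)$ and $(t,t',t'',p)$. On 1-morphisms and 2-morphisms $\Psi$ is postcomposition, which commutes strictly with this action. The graded pieces are $\Psi(N)_k=\Fun_{\C}(\T_{kh},N)$, and they are finite semisimple by the following form of the Yoneda lemma.

\begin{lemma} \label{lem yoneda}
For every arrow $u: k \ra h$, the functor $\ev_u: \Psi(N)_k \ra N$, $F \mapsto F(u)$, is an equivalence.
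\end{lemma}

\begin{proof}
The module functor $\C \ra \T_{kh}$, $x \mapsto ux$, is bijective on simple objects, so it is an equivalence of $\C$-modules. We may therefore assume that $k=h$ and $u=1_h$. An inverse then sends $n \in N$ to the module functor $x \mapsto nx$. Indeed $n1_h \cong n$, and $s_{1_h,x}: F(1_h)x \ra F(x)$ is an isomorphism of module functors by \eqref{eq M1}, natural in $F$ by \eqref{eq M2}.
\end{proof}

\subsection{The equivalence of the two 2-functors} \label{sec equiv}

We use two formal facts, the first of which already appeared in Lemma \ref{lem yoneda}. A module functor that is an equivalence of categories is an equivalence of modules. A pseudonatural transformation whose components are equivalences is an equivalence. In both cases the structure isomorphisms are transported to an adjoint inverse.

\medskip
\n {\bf Step 1: $\Phi\Psi \simeq \id$.}
The functor $\ev_{1_h}: \Psi(N)_h \ra N$ is an equivalence by Lemma \ref{lem yoneda}. The maps $s_{1_h,x}: F(1_h)x \ra F(x)=(Fx)(1_h)$ make it a $\C$-module functor: as $\tau$ is normalized, its axiom \eqref{eq M1} is the axiom \eqref{eq M1} of $F$ at $v=1_h$. Evaluation commutes with postcomposition, so it is strictly 2-natural in $N$.

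\medskip
\n {\bf Step 2: $\id \simeq \Psi\Phi$.}
For a $\T_c$-module $A$, define
$$\eta_A: A \ra \Psi(A_h), \qquad \eta_A(v)(p)=vp.$$
Let $(f,s): A \ra A'$ be a module functor. Each condition needed for $\eta$ to be a pseudonatural transformation is one of the axioms \eqref{eq M0}--\eqref{eq M2}, with $p$ placed in one of its slots:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Condition & Axiom \\ \hline
$m_{v,p,x}$ makes $\eta_A(v)$ a $\C$-module functor & \eqref{eq M0} at $(p,x,y)$ \\
$m_{v,t,-}^{-1}: \eta_A(v)t \ra \eta_A(vt)$ is a $\C$-module transformation & \eqref{eq M0} at $(t,p,x)$ \\
these maps make $\eta_A$ a $\T_c$-module functor & \eqref{eq M0} at $(t,t',p)$ \\
$s_{v,-}: \eta_{A'}(f(v)) \ra f \circ \eta_A(v)$ is a $\C$-module transformation & \eqref{eq M1} at $(p,x)$ \\
these form a $\T_c$-module isomorphism $\eta_{A'} \circ f \Ra \Psi\Phi(f) \circ \eta_A$ & \eqref{eq M1} at $(t,p)$ \\
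this isomorphism is natural in $f$ & \eqref{eq M2} at $p$
\end{tabular}
\end{center}
The last isomorphism respects identities and composites, by the definition of the composite of module functors.

It remains to see that $\eta_A$ is an equivalence on each $A_k$. Take any arrow $u: k \ra h$. The composite
$$A_k \xrightarrow{\ \eta_A\ } \Psi(A_h)_k \xrightarrow{\ \ev_u\ } A_h$$
is the equivalence $v \mapsto vu$, and $\ev_u$ is an equivalence by Lemma \ref{lem yoneda}. Hence so is $\eta_A$.

\medskip
Steps 1 and 2 show that $\Phi$ is an equivalence. Together with Proposition \ref{prop mod} and \eqref{eq classes}, this proves Theorem \ref{thm main} in the following form.

\begin{thm} \label{thm final}
For any choice of one element $h$ in each conjugacy class, the restriction $A \mapsto (A_h)_h$ is an equivalence of 2-categories
$$\zv \simeq \bo_{[h] \in \cl}\, \rh.$$
\end{thm}

The finite semisimple module categories over a multi-fusion category form a finite semisimple 2-category \cite[Theorem 1.4.8]{DR}. So we also recover the corollary, noted in \cite{KTZ}, that $\zv$ is semisimple.

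\begin{rmk}
The central object $\Psi(N)$ has a closed description. An object of degree $k$ is a family $n_u \in N$, indexed by the arrows $u: k \ra h$, with isomorphisms $\sigma_{u,x}: n_ux \ra n_{ux}$ for $x \in C_G(h)$ such that
$$\sigma_{u,xy} \circ m_{n_u,x,y}=\tau(u,x,y)\, \sigma_{ux,y} \circ (\sigma_{u,x}\,y).$$
The half braiding with $\de_g$ sends it to the family $(n_{gu})_u$ with the isomorphisms $\tau(g,u,x)\,\sigma_{gu,x}$. The modification $R_{(\Psi(N)|\de_g,\de_{g'})}$ acts on the entry indexed by $u$ as the scalar $\tau(g,g',u)^{-1}$.
\end{rmk}

\begin{rmk} \label{rmk norm}
The theorem holds for non-normalized $\om$ too. The equivalence $\zv \simeq \mathcal{D}$ does not use normalization, and $\om$ differs from a normalized cocycle by a coboundary $d\beta$. The cancellation after \eqref{eq tau}, applied to $\beta$, shows that $\tau$ then changes by a coboundary on $\Lambda G$. Rescaling $m$ absorbs this change on both sides of Theorem \ref{thm final}.
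\end{rmk}

\begin{thebibliography}{EGNO}

\bibitem[BN]{BN} J. C. Baez and M. Neuchl, {\em Higher-dimensional algebra I. Braided monoidal 2-categories}, Adv. Math. 121 (1996), 196--244.

\bibitem[BBG]{BBG} T. Bartsch, M. Bullimore and A. Grigoletto, {\em Representation theory for categorical symmetries}, arXiv:2305.17165.

\bibitem[BD1]{BD1} A. Bullivant and C. Delcamp, {\em Gapped boundaries and string-like excitations in (3+1)d gauge models of topological phases}, arXiv:2006.06536.

\bibitem[BD2]{BD2} A. Bullivant and C. Delcamp, {\em Crossing with the circle in Dijkgraaf-Witten theory and applications to topological phases of matter}, arXiv:2103.12717.

\bibitem[Cr]{Cr} S. E. Crans, {\em Generalized centers of braided and sylleptic monoidal 2-categories}, Adv. Math. 136 (1998), 183--223.

\bibitem[DPR]{DPR} R. Dijkgraaf, V. Pasquier and P. Roche, {\em Quasi Hopf algebras, group cohomology and orbifold models}, Nuclear Phys. B Proc. Suppl. 18B (1990), 60--72.

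\bibitem[DR]{DR} C. L. Douglas and D. J. Reutter, {\em Fusion 2-categories and a state-sum invariant for 4-manifolds}, arXiv:1812.11933.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, {\em Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[GK]{GK} N. Ganter and M. Kapranov, {\em Representation and character theory in 2-categories}, Adv. Math. 217 (2008), 2268--2300.

\bibitem[GU]{GU} N. Ganter and R. Usher, {\em Representation and character theory of finite categorical groups}, Theory Appl. Categ. 31 (2016), 542--570.

\bibitem[KTZ]{KTZ} L. Kong, Y. Tian and S. Zhou, {\em The center of monoidal 2-categories in 3+1D Dijkgraaf-Witten theory}, Adv. Math. 360 (2020), 106928; arXiv:1905.04644.

\bibitem[KZ]{KZ} L. Kong and H. Zheng, {\em The center functor is fully faithful}, Adv. Math. 339 (2018), 749--779; arXiv:1507.00503.

\bibitem[Wi]{Wi} S. Willerton, {\em The twisted Drinfeld double of a finite group via gerbes and finite groupoids}, Algebr. Geom. Topol. 8 (2008), 1419--1457.

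\end{thebibliography}

\end{document}
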